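\documentclass[12pt]{article}
\usepackage{tikz}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\R}{\ensuremath{\mathbb{R}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}

\title{Euclidean Traveling Salesman Instances \\ and the $4/3$-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest integrality ratio of the subtour LP on metric Traveling Salesman instances with $N$ vertices is conjectured to be $\frac43-\frac2N+O(N^{-2})$. We construct instances in the Euclidean plane with integrality ratio $\frac43-\frac2N+O(N^{-5/4})$. The constant $2$ is best possible for every construction that bounds the LP value by the length of a $2$-edge-connected graph. In Euclidean space it cannot be reached with the LP solutions that are conjectured to be extremal in the metric case. We also prove that the $4/3$-Conjecture for arbitrary metrics is equivalent to its restriction to Euclidean instances in $\R^3$, and that its restriction to the Euclidean plane implies it for all planar graph metrics.
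\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; Euclidean TSP; integrality ratio; subtour LP; ball packing}

\section{Introduction}
In the traveling salesman problem (TSP) one has to find a shortest tour through $N\ge3$ vertices with given pairwise distances. In the \textsc{Metric TSP} the distances obey the triangle inequality. In the \textsc{Euclidean TSP} the vertices are points of $\R^d$ with their Euclidean distances, where $d=2$ unless stated otherwise. This special case is NP-hard~\cite{Pap1977}, but it has an approximation scheme for each fixed $d$~\cite{Aro1998}.

For an instance $I$ with vertex set $V$ let $c_e$ denote the length of the edge $e$ of the complete graph on $V$. The \emph{subtour LP}~\cite{DFJ1954} reads
\begin{align*}
\min \sum_{e} &c_ex_e\\
x_e&\ge 0 && \text{for all edges } e\\
\sum_{e \in \delta(v)} x_e &=2 && \text{for all } v \in V \\
\sum_{e \in \delta(X)}x_e &\geq 2 && \text{for all } \emptyset\ne X \subsetneq V.
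\end{align*}
We write $\LP(I)$ for its optimum value and $\OPT(I)$ for the length of a shortest tour. The \emph{integrality ratio} of $I$ is $\OPT(I)/\LP(I)$. For metric instances it is at most $3/2$~\cite{Wol1980}, and even at most $3/2-\varepsilon$ for a tiny constant $\varepsilon>0$~\cite{KKO2022}. The \emph{$4/3$-Conjecture}~\cite{Wil1990} says that it never exceeds $4/3$.

Benoit and Boyd~\cite{BB2008} made a more precise conjecture. Call a feasible solution of the subtour LP a \emph{triangle solution} if it takes the value $1/2$ on the edges of some vertex-disjoint triangles and is integral elsewhere. They gave metric instances whose optimum solutions have two triangles and whose integrality ratio is $\frac43-\frac2N+O(N^{-2})$; it equals $\frac43-\frac2{N+3}$ if $3$ divides $N$. They conjectured that these instances are extremal for every $N$. This has been verified for $N\le16$~\cite{CHP2026}. That the extremal solutions have exactly two triangles is also proposed in~\cite[Conjecture~1.2]{Zho2021} and, as the Few Edges Hypothesis, in~\cite{VVBM2026}.

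For the \textsc{Euclidean TSP} the lower bound $4/3$ is due to Hougardy~\cite{Hou2014}, who used points on three parallel lines. Hougardy and Zhong~\cite{HZ2021} obtained faster convergence with their tetrahedron instances. They prove a lower bound of the form $\frac43-\frac CN$, where their estimates give $C\approx73$ at best. Zhong~\cite{Zho2021} proved convergence to $4/3$ for many other subdivided plane graphs and matched the values of Benoit and Boyd in the multidimensional rectilinear case. He also computed Euclidean instances, built around solutions with two triangles, which have larger ratios than those in~\cite{Hou2014,HZ2021}. As far as we know, no Euclidean family was known to converge as fast as the metric one. \medskip

\noindent\textbf{New results. }
We present a family of instances in the Euclidean plane, the \emph{prism instances}, with integrality ratio
\[
\frac43-\frac2N+O(N^{-5/4})
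\]
(Theorem~\ref{thm:rate}). So the plane attains the conjectured maximum over all metrics up to $o(1/N)$.

Two upper bounds complement this. First, any $2$-edge-connected graph of length $W$ through the $N$ vertices of a metric instance yields a tour of length at most $(\frac43-\frac2{N+78})W$, even if the graph has additional nodes (Theorem~\ref{thm:network}). Hence the constant $2$ is optimal for the method of subdividing graphs, and the value conjectured by Benoit and Boyd is correct up to $O(N^{-2})$ for all triangle solutions. Second, in Euclidean space solutions with two triangles cannot reach the constant $2$ (Theorem~\ref{thm:twotriangles}). For large $N$ the prism instances therefore beat every Euclidean instance with such an optimum solution, and the conjecture that extremal solutions have two triangles is false when read for the \textsc{Euclidean TSP}.

The main tool is a lower bound on the length of a tour inside a single ball. It also allows us to transfer arbitrary instances to Euclidean space. We prove that \emph{the $4/3$-Conjecture holds for all metrics if and only if it holds for Euclidean instances in $\R^3$}, and that the conjecture for the plane implies the conjecture for all planar graph metrics (Corollary~\ref{cor:equivalence}).

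We do not prove a matching upper bound for all instances in the plane. By the last result, such a bound would settle the $4/3$-Conjecture for planar graphs. Our results on the rate of convergence are asymptotic, and we make no claim about small instances or about the runtime of exact solvers. \medskip

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:instances} defines the prism instances and a second configuration, the rods. In Section~\ref{sec:structure} we bound the length of a tour inside a strip and inside a ball and deduce the integrality ratio of the prism instances. Section~\ref{sec:comparison} contains the two upper bounds. In Section~\ref{sec:transfer} we use the rods to turn metric instances into Euclidean ones.

\section{The Prism Instances and the Rods}\label{sec:instances}

Both constructions subdivide a $2$-edge-connected plane graph, as is done in~\cite{HZ2021,Zho2021}. We choose the graphs so that their nodes are the centers of disjoint open discs. A \emph{spoke} of a disc or ball is a segment from its center to its boundary. To \emph{subdivide a spoke with step $\sigma$} means to place vertices on it at the distances $0,\sigma,2\sigma,\dots$ from the center, and one vertex at its outer end. We write $\dist$ for distances and $c(H)$ for the total length of a graph or edge set $H$.

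\subsection{Construction of the Prism Instances \boldmath $Q_{k,m}$}

Let $k\ge3$ and $m\ge1$ be integers and let $q:=\lceil\sqrt k\,\rceil$. Define
\begin{align*}
A_1&:=(-4q,\,4q), & A_2&:=(-q,\,0), & A_3&:=(-4q,\,-4q),\\
B_1&:=(k+4q,\,4q), & B_2&:=(k+q,\,0), & B_3&:=(k+4q,\,-4q).
\end{align*}
The \emph{prism} consists of the sides of the triangles $A_1A_2A_3$ and $B_1B_2B_3$ and the three segments $A_iB_i$. Take open discs of radius $q$ around $A_2$ and $B_2$, and of radius $4q$ around the other four points. Both triangles have side lengths $5q$, $5q$, and $8q$. So the three discs at each end touch each other, and they also touch the open \emph{strip} $(0,k)\times\R$ (Figure~\ref{fig:prism}). The six discs and the strip are pairwise disjoint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.27]
\fill[gray!12] (0,-8) rectangle (30,8);
\foreach \x/\y/\r in {-4/4/4,-4/-4/4,-1/0/1,34/4/4,34/-4/4,31/0/1}
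  {\draw[gray] (\x,\y) circle (\r); \fill (\x,\y) circle (0.2);}
\draw (-4,4)--(-1,0)--(-4,-4)--cycle;
\draw (34,4)--(31,0)--(34,-4)--cycle;
\draw (-4,4)--(34,4) (-1,0)--(31,0) (-4,-4)--(34,-4);
\foreach \x in {0,...,30} \foreach \y in {-4,0,4} \fill (\x,\y) circle (0.14);
\node[above] at (-4,4) {$A_1$}; \node[below] at (-4,-4) {$A_3$};
\node[above] at (34,4) {$B_1$}; \node[below] at (34,-4) {$B_3$};
\node at (-2.9,0) {\scriptsize $A_2$}; \node at (32.9,0) {\scriptsize $B_2$};
\end{tikzpicture}
\caption{A prism instance with its strip and its six discs (schematic). The vertices subdividing the spokes are not shown.}
\label{fig:prism}
\end{figure}

The prism is the union of three segments of length $k$ that cross the strip and of $18$ spokes, three in each disc. The smallest angle between two spokes of the same disc is $\arctan(3/4)>30^\circ$. The total length of the prism is
\begin{equation}\label{eq:L}
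L:=3k+54q.
\end{equation}
The \emph{prism instance} $Q_{k,m}$ has two kinds of vertices. The \emph{inner vertices} are the points $(i,4qj)$ with $i\in\{1,\dots,k-1\}$ and $j\in\{-1,0,1\}$; they form three \emph{rows}. The \emph{spoke vertices} are obtained by subdividing all spokes with step $1/m$. Joining consecutive vertices along the prism gives a $2$-edge-connected graph with $3k+54qm$ edges. Six of its vertices have degree $3$ and all others have degree $2$. Thus the number of vertices is
\begin{equation}\label{eq:N}
N=3k+54qm-3,
\end{equation}
and $54qm$ of them are spoke vertices.

\subsection{Construction of the Rods}\label{sec:rods}

Let $n\ge2$. Take open discs of radius $1$ around the points $u_i:=(2i,1)$ and $v_i:=(2i,-1)$ for $0\le i\le n$, and around $y:=(-\sqrt3,0)$ and $y':=(2n+\sqrt3,0)$. Add open discs of radius $2/\sqrt3-1$ around $z:=(-1/\sqrt3,0)$ and $z':=(2n+1/\sqrt3,0)$, the centers of the equilateral triangles $u_0v_0y$ and $u_nv_ny'$. These $2n+6$ discs are pairwise disjoint. The \emph{rod} $R_n$ is the graph on their centers with the edges
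\begin{gather*}
u_iu_{i+1},\ v_iv_{i+1}\quad(0\le i<n),\qquad u_iv_i\quad(0<i<n),\\
yz,\ yu_0,\ yv_0,\ zu_0,\ zv_0,\qquad y'z',\ y'u_n,\ y'v_n,\ z'u_n,\ z'v_n
\end{gather*}
(Figure~\ref{fig:rod}). It is cubic. It is also $2$-edge-connected, as $u_0\dots u_n\,y'z'\,v_n\dots v_0\,z\,y\,u_0$ is a Hamiltonian cycle. Edges with a common end enclose an angle of at least $30^\circ$. Every edge joins the centers of two touching discs and thus consists of two spokes. Therefore $c(R_n)$ is three times the sum of all radii.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \x in {0,2,...,10} \foreach \y in {-1,1}
  {\draw[gray] (\x,\y) circle (1); \fill (\x,\y) circle (0.06);}
\foreach \x/\r in {-1.732/1,11.732/1,-0.577/0.155,10.577/0.155}
  {\draw[gray] (\x,0) circle (\r); \fill (\x,0) circle (0.06);}
\draw (0,1)--(10,1)--(11.732,0)--(10,-1)--(0,-1)--(-1.732,0)--cycle;
\foreach \x in {2,4,6,8} \draw (\x,-1)--(\x,1);
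\draw (0,1)--(-0.577,0)--(0,-1) (-0.577,0)--(-1.732,0);
\draw (10,1)--(10.577,0)--(10,-1) (10.577,0)--(11.732,0);
\node[left] at (-1.732,0) {$y$}; \node[right] at (11.732,0) {$y'$};
\node[above] at (0,1) {$u_0$}; \node[below] at (0,-1) {$v_0$};
\node[above] at (10,1) {$u_5$}; \node[below] at (10,-1) {$v_5$};
\end{tikzpicture}
\caption{The rod $R_5$ and its discs.}
\label{fig:rod}
\end{figure}

\section{Structural Properties of Tours}\label{sec:structure}

In this section we bound the length of a tour separately in the strip and in each disc. Assigning length to disjoint regions is the idea behind the control zones and moats of J\"unger and Pulleyblank~\cite{JP1993}, where one uses that a tour crosses a separating curve at least twice. We show that our regions essentially force four crossings.

We regard a tour $T$ in $\R^d$ as a closed polygonal curve and count lengths with multiplicity. Let $\varphi$ be either the first coordinate or the distance from a fixed point. A value $t$ is \emph{regular} if the level set $\{\varphi=t\}$ contains no vertex and is not tangent to an edge of $T$. All but finitely many values are regular. For regular $t$ let $\nu(t)$ be the number of times that $T$ crosses this level set. This number is even. Since $T$ splits into finitely many pieces on which $\varphi$ is monotone, we have
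\begin{equation}\label{eq:coarea}
\int_T f(\varphi)\,|d\varphi|=\int f(t)\,\nu(t)\,dt
\end{equation}
for every piecewise continuous function $f\ge0$.

\begin{lemma}\label{lemma:twoarcs}
Let $t<t'$ be regular values with $\nu(t)=\nu(t')=2$. Among any three vertices in the region $\{t<\varphi<t'\}$ there are two that are joined by an arc of $T$ inside this region.
\end{lemma}
\begin{proof}
The tour crosses the boundary of the region four times. So its part inside the region consists of two arcs, and one of them contains two of the three vertices.
\end{proof}

We first treat three parallel rows. The choice of a row distance of order $\sqrt k$ goes back to~\cite{Hou2014}.

\begin{lemma}\label{lemma:strip}
Every tour of $Q_{k,m}$ has length at least $4k-2$ inside the strip.
\end{lemma}
\begin{proof}
Let $\varphi$ be the first coordinate. There are vertices on both sides of the strip, so $\nu(t)\ge2$ for all regular $t\in(0,k)$. For $i\in\{1,\dots,k\}$ call the interval $(i-1,i)$ \emph{thin} if it contains a regular value $t$ with $\nu(t)=2$, and let $g$ be the number of thin intervals. In all other intervals we have $\nu\ge4$. By~(\ref{eq:coarea}) the total horizontal movement of the tour inside the strip is at least $4k-2g$. This proves the claim if $g\le1$.

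Now let $h:=g-1\ge1$. Choose regular values $t_1<\dots<t_g$ with $\nu(t_j)=2$, one in each thin interval. Each region $\{t_j<\varphi<t_{j+1}\}$ contains a vertex from each row. By Lemma~\ref{lemma:twoarcs} the tour moves vertically by at least $4q\ge4\sqrt k$ in each of these $h$ disjoint regions. By the triangle inequality, the square of its length inside the strip is at least
\[
(4k-2-2h)^2+16kh^2=(4k-2)^2+16kh(h-1)+4h^2+8h\ge(4k-2)^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:ball}
Let $B\subset\R^d$ be an open ball of radius $r$. Subdivide three spokes of $B$ with step $\sigma$, where any two of the spokes enclose an angle of at least $30^\circ$. Then every tour of every instance in $\R^d$ that contains the resulting vertices has length at least $4r-34\sigma$ inside $B$.
\end{lemma}
\begin{proof}
Let the center of $B$ be the origin and let $\varphi$ be the distance from it. Set $\kappa:=4\sigma$. We may assume $r>\kappa$, as otherwise the bound is negative. Let $T'$ be the part of the tour in the shell $\{\kappa<\varphi<r\}$. Write its points as $\varphi\cdot u$ with a unit vector $u$. The arc length satisfies $ds^2=d\varphi^2+\varphi^2|du|^2$. The Cauchy--Schwarz inequality with the unit vector $(\sqrt{1-\kappa^2/\varphi^2},\,\kappa/\varphi)$ gives
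\begin{equation}\label{eq:ds}
ds~\ge~\sqrt{1-\frac{\kappa^2}{\varphi^2}}\,|d\varphi|+\kappa\,|du|~\ge~\Bigl(1-\frac{\kappa^2}{\varphi^2}\Bigr)|d\varphi|+\kappa\,|du|.
\end{equation}

The tour visits the center and the boundary of $B$, so $\nu(t)\ge2$ for all regular $t\in(\kappa,r)$. The multiples of $\sigma$ cut $(\kappa,r)$ into intervals of length at most $\sigma$. As before, call such an interval thin if it contains a regular value $t$ with $\nu(t)=2$, and let $g$ be the number of thin intervals. By~(\ref{eq:coarea}) we get
\[
\int_{T'}\Bigl(1-\frac{\kappa^2}{\varphi^2}\Bigr)|d\varphi|~\ge~4\int_\kappa^r\Bigl(1-\frac{\kappa^2}{t^2}\Bigr)dt-2g\sigma~\ge~4(r-2\kappa)-2g\sigma.
\]
Choose regular values $t_1<\dots<t_g$ with $\nu(t_j)=2$, one in each thin interval. Each shell $\{t_j<\varphi<t_{j+1}\}$ contains a vertex from each of the three spokes. By Lemma~\ref{lemma:twoarcs} it contains an arc of the tour along which $u$ moves by at least $\pi/6>1/2$. Hence
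\[
\kappa\int_{T'}|du|~\ge~\frac{\kappa(g-1)}2~=~2\sigma(g-1),
\]
which is trivially true also for $g=0$. Adding the two bounds and using~(\ref{eq:ds}), the length of $T'$ is at least $4r-8\kappa-2\sigma=4r-34\sigma$.
\end{proof}

\subsection{Asymptotic Value of the Integrality Ratio}

We now determine both $\OPT(Q_{k,m})$ and $\LP(Q_{k,m})$ up to an additive error $O(1/m)$. A multigraph is called \emph{Eulerian} if it is connected and all its degrees are even. If it contains all vertices of a metric instance, shortcutting turns it into a tour that is not longer.

\begin{theorem}\label{thm:tour}
We have $\frac43L-2-\frac{204}m\le\OPT(Q_{k,m})\le\frac43L-2$.
\end{theorem}
\begin{proof}
The strip and the six discs are pairwise disjoint, and the radii add up to $18q$. By Lemma~\ref{lemma:strip} and Lemma~\ref{lemma:ball} every tour has length at least $4k-2+72q-6\cdot34/m$. By~(\ref{eq:L}) this is the claimed lower bound.

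For the upper bound, take the subdivided prism and double the paths along $A_1A_3$, $B_1B_3$, and $A_2B_2$. They have total length $k+18q=L/3$. Then delete both copies of one edge of length $1$ in the middle row. The resulting multigraph is Eulerian.
\end{proof}

For the LP we use that the degree constraints can be dropped.

\begin{lemma}[Cunningham, see~\cite{MMP1990}; Goemans and Bertsimas~\cite{GB1993}]\label{lemma:parsimonious}
For a metric instance $I$ the value $\LP(I)$ is the minimum of $\sum_e c_ex_e$ over all $x\ge0$ with $\sum_{e\in\delta(X)}x_e\ge2$ for all $\emptyset\ne X\subsetneq V$. \qed
\end{lemma}

\begin{theorem}\label{thm:lp}
We have $L-\frac{24}m\le\LP(Q_{k,m})\le L$.
\end{theorem}
\begin{proof}
The subdivided prism is $2$-edge-connected, so Lemma~\ref{lemma:parsimonious} gives the upper bound.

For the lower bound, call a spoke vertex \emph{good} unless it is one of the $18$ neighbors of the centers or one of the $6$ vertices on the boundary of the strip. A good vertex has distance at least $1/m$ from the strip and from every other vertex. Indeed, a vertex in an open disc has distance at least $1/m$ from the complement of this disc and from all vertices with a different distance to the center. Two vertices with the same distance $j/m\ge2/m$ to the center are at least $4\sin(15^\circ)/m>1/m$ apart. Finally, the points where two discs touch have distance at least $q$ from each other and from the strip.

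Assign the weight $y_X:=1/2$ to each row $X$ and to each set $X$ consisting of one inner vertex. Assign $y_X:=1/(2m)$ to each set consisting of one good vertex. The sum of $y_X$ over all $X$ with $e\in\delta(X)$ is at most $c_e$ for every edge $e$: it is $1$ within a row, $2$ between different rows, and $1$ plus the weight of $v$ between an inner vertex and a spoke vertex $v$. Between two spoke vertices it is at most $1/m$, and it is $0$ if neither is good. Hence every feasible solution has length at least
\[
2\sum_X y_X~\ge~3+3(k-1)+\frac{54qm-24}m~=~L-\frac{24}m. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rate}
Let $m=\lceil k^{1/4}\rceil$ and let $N$ be the number of vertices of $Q_{k,m}$. For $k\to\infty$ the integrality ratio of $Q_{k,m}$ is $\frac43-\frac2N+O(N^{-5/4})$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:tour} and Theorem~\ref{thm:lp} the integrality ratio lies between
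\[
\frac43-\frac{2+204/m}{L}\qquad\text{and}\qquad\frac43-\frac{2-32/m}{L-24/m}.
\]
By~(\ref{eq:L}) and~(\ref{eq:N}) both $L$ and $N$ are $3k+O(k^{3/4})$. Therefore $L=N(1+O(N^{-1/4}))$ and $1/m=O(N^{-1/4})$.
\end{proof}

\begin{corollary}\label{cor:allN}
For every sufficiently large $N$ there is an instance with exactly $N$ vertices in the Euclidean plane whose integrality ratio is at least $\frac43-\frac2N-O(N^{-5/4})$.
\end{corollary}
\begin{proof}
Take the largest $k$ for which the instance of Theorem~\ref{thm:rate} has at most $N$ vertices. Then $N=3k+O(k^{3/4})$. Place the missing vertices anywhere on the prism. The length of an optimum tour does not decrease, and the LP value remains at most $L$.
\end{proof}

\section{Comparison with Other Families of Instances}\label{sec:comparison}

A \emph{network} for a metric instance $I$ is a $2$-edge-connected multigraph with non-negative edge lengths such that the vertices of $I$ are among its nodes, and every path between two vertices $u,v$ of $I$ has length at least $\dist(u,v)$. The subdivided graphs in~\cite{HZ2021}, in~\cite[Section~3]{Zho2021}, and in Section~\ref{sec:instances} are networks.

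Every triangle solution $x$ gives a network of the same length. Keep the edges of value $1$ and replace each triangle $uvw$ by a star with a new center. The edge of the star at $u$ gets the length $\frac12(\dist(u,v)+\dist(u,w)-\dist(v,w))$, and similarly at $v$ and $w$. A triangle that is split by a cut contributes $1$ to the $x$-value of this cut, and its star contributes at least one edge. A cut with only new centers on one side has at least three edges. So the new graph is $2$-edge-connected.

\subsection{An Upper Bound for All Networks}

Monma, Munson, and Pulleyblank~\cite{MMP1990} proved that an optimum tour is at most $4/3$ times as long as a $2$-edge-connected spanning graph. Boyd and Carr~\cite{BC2011} proved the factor $4/3$ for triangle solutions. We determine the next term. To do so we delete some edges instead of doubling them, an idea of M\"omke and Svensson~\cite{MS2016}. The following facts are standard.

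\begin{lemma}\label{lemma:facts}
Let $G$ be a $2$-edge-connected multigraph.
\begin{enumerate}
\item[(a)] There is a random edge set $J$ that contains each edge with probability $1/3$ such that all degrees of $G-J$ are even.
\item[(b)] Being equal or forming a cut of size two is an equivalence relation on the edges. Identifying all nodes that are joined by three edge-disjoint paths yields a cactus. Its cycles are the equivalence classes, where a class of size one becomes a loop.
\item[(c)] If $G$ is $3$-edge-connected, it has three spanning trees such that no edge lies in all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) is clear for a cycle. Otherwise replace each node of degree at least $4$ by a cycle and suppress the nodes of degree $2$. This gives a bridgeless cubic multigraph. By Edmonds' theorem~\cite{Edm1965} the vector with all entries $1/3$ is a convex combination of its perfect matchings, and these matchings induce the sets $J$. Statement (b) is the cactus representation of the cuts of size two~\cite{DKL1976}. For (c) double every edge. The result is $6$-edge-connected and thus has three edge-disjoint spanning trees~\cite{Nas1961}.
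\end{proof}

\begin{theorem}\label{thm:network}
If a metric instance $I$ with $N$ vertices has a network of length $W$, then
\[
\OPT(I)\le\Bigl(\frac43-\frac2{N+78}\Bigr)W.
\]
\end{theorem}
\begin{proof}
Among all networks of length at most $W$ let $G$ have the fewest edges. We may assume $c(G)=W$. Each side of a cut of size two contains a vertex of $I$. Otherwise take a path that enters this side by one cut edge and leaves it by the other, and replace the side and the two cut edges by one edge with the length of this path. This would give a network with fewer edges.

Let $C_1,\dots,C_p$ be the classes from Lemma~\ref{lemma:facts}(b). Let $w_i:=c(C_i)$, let $e_i$ be a longest edge of $C_i$, and let $s_i$ be its length. We may assume $s_1\ge s_2\ge\dots\ge s_p$. Put $a_i:=\max\{|C_i|-2,0\}$, and set $w_i=s_i=a_i=0$ for $i>p$.

Delete the loops of the cactus and build up the rest one cycle at a time. Each cycle $C_i$ after the first creates $|C_i|-1$ nodes of degree $2$ and destroys at most one. So there are at least $\sum_i a_i$ nodes of degree $2$. They correspond to disjoint sides of cuts of size two, and hence
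\begin{equation}\label{eq:count}
\sum_i a_i\le N.
\end{equation}

Let $D:=\frac43W-\OPT(I)$. We claim that
\begin{equation}\label{eq:three}
\sum_i s_i\le\frac92D,\qquad s_1+s_2+s_3\le\frac32D,\qquad w_i\le\frac W3+2D\quad\text{for all } i.
\end{equation}
Let $J$ be as in Lemma~\ref{lemma:facts}(a) and let $R$ be a fixed edge set. Double the edges of $J\setminus R$ and delete the edges of $J\cap R$. Then all degrees are even, and the expected length is $\frac43W-\frac23c(R)$. If $J\cap R$ never contains a cut, the multigraph is always Eulerian and we get $c(R)\le\frac32D$.

Contracting all edges except $e_1,\dots,e_p$ gives a single node or a $3$-edge-connected multigraph. By Lemma~\ref{lemma:facts}(c) the complement $R\subseteq\{e_1,\dots,e_p\}$ of one of its spanning trees has $c(R)\ge\frac13\sum_is_i$. As $G-R$ is connected, the first inequality in~(\ref{eq:three}) follows. In particular $D\ge0$.

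Next let $R:=\{e_i : i\le\min\{p,3\}\}$. The only cut that $R$ can contain is $R$ itself, with $|R|=3$. The set $J$ contains an odd number of edges of such a cut, and one edge in expectation. So it always contains exactly one. This proves the second inequality.

Finally, $J$ contains either both or none of the edges of a cut of size two. So it avoids $C_i$ with probability $2/3$. Conditioned on this event, each other edge lies in $J$ with probability at most $1/2$. Doubling $J$ shows $\OPT(I)\le W+\frac12(W-w_i)$, which is the third inequality.

Now let $U:=W/3-13D$. If $U\le0$, then $D\ge2W/78$ and we are done. So assume $U>0$. Define $z_i:=\max\{w_i-2s_i,0\}$ and $Z_j:=\sum_{i\ge j}z_i$. We have $z_i\le a_is_i$, and~(\ref{eq:three}) gives
\[
Z_1\ge W-9D\ge3U,\qquad Z_2\ge\tfrac23W-11D\ge2U,\qquad Z_3\ge\tfrac13W-13D=U.
\]
In particular $s_3>0$ and $D>0$. Using~(\ref{eq:count}) we obtain
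\begin{align*}
N&\ge\frac{z_1}{s_1}+\frac{z_2}{s_2}+\frac{Z_3}{s_3}
=\frac{Z_1}{s_1}+Z_2\Bigl(\frac1{s_2}-\frac1{s_1}\Bigr)+Z_3\Bigl(\frac1{s_3}-\frac1{s_2}\Bigr)\\
&\ge U\Bigl(\frac1{s_1}+\frac1{s_2}+\frac1{s_3}\Bigr)\ge\frac{9U}{s_1+s_2+s_3}\ge\frac{6U}D=\frac{2W}D-78.
\end{align*}
Thus $D\ge2W/(N+78)$.
\end{proof}

By Theorem~\ref{thm:tour} the constant $2$ in Theorem~\ref{thm:network} cannot be increased, even for networks in the Euclidean plane.

\begin{corollary}
If the subtour LP of a metric instance with $N$ vertices has an optimum solution that is a triangle solution, then the integrality ratio is at most $\frac43-\frac2{N+78}$. \qed
\end{corollary}

\subsection{Solutions with Two Triangles}

In the metric case two triangles suffice to reach the constant $2$. In Euclidean space the three paths between the triangles would have to be almost straight. They then run so close to each other that a tour can switch between them almost for free.

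\begin{theorem}\label{thm:twotriangles}
There are constants $\varepsilon_0>0$ and $N_0$ with the following property. Let $I$ be a Euclidean instance of any dimension with $N\ge N_0$ vertices, and let $W$ be the length of a triangle solution with exactly two triangles. Then
\[
\OPT(I)\le\Bigl(\frac43-\frac{2+\varepsilon_0}N\Bigr)W.
\]
\end{theorem}
\begin{proof}
Suppose not. After scaling we get a sequence of instances and solutions with $N\to\infty$, $W=N$, and
\begin{equation}\label{eq:assumption}
D:=\tfrac43N-\OPT(I)\le2+o(1).
\end{equation}
By feasibility, the edges of value $1$ form three paths from one triangle to the other. So the associated network consists of three paths $P_1,P_2,P_3$ between the two new centers $a$ and $b$. Let $P_i$ have $k_i$ edges, length $w_i$, and a longest edge of length $s_i$. Then $\sum_ik_i=N+3$ and $\sum_iw_i=N$. We write $\ell_i(u,v)$ for the length of the subpath of $P_i$ between $u$ and $v$.

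We first show that most edges have length about $1$. For $e\in P_i$ let $H_e$ arise from the network by doubling $P_i$ and deleting both copies of $e$. This multigraph is Eulerian and has length $N+w_i-2c_e$. Hence
\begin{equation}\label{eq:onegap}
2s_i\le D+w_i-N/3.
\end{equation}
This implies $w_i=N/3+O(1)$ and $\sum_is_i\le3+o(1)$. Moreover $\sum_i1/s_i\le\sum_ik_i/w_i\le3+o(1)$. Thus $\sum_i(s_i+1/s_i-2)\le o(1)$, which means $s_i=1+o(1)$ for all $i$. Now~(\ref{eq:onegap}) gives $w_i\ge N/3-o(1)$, and so $k_i\ge w_i/s_i\ge N/3-o(N)$. Comparing with the sums of these numbers, we get
\[
w_i=N/3+o(1)\qquad\text{and}\qquad\sum_{e\in P_i}(s_i-c_e)=k_is_i-w_i=o(N).
\]
The part of $P_i$ whose distance from $a$ along $P_i$ lies between $N/10$ and $N/9$ has $\Omega(N)$ edges. So it contains an edge $e_i$ of length $1+o(1)$. In the same way we find an edge $f_i$ of length $1+o(1)$ whose distance from $b$ along $P_i$ lies between $N/10$ and $N/9$. Let $p_i$ be the end of $e_i$ that is farther from $a$, and let $q_i$ be the end of $f_i$ that is farther from $b$. Let $a_i$ and $b_i$ be the neighbors of $a$ and $b$ on $P_i$.

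Next we show that the paths are almost straight. The multigraph $H_{f_i}$ has length $\frac43N-2+o(1)$. It stays Eulerian if we replace one copy of the subpath from $a_i$ to $q_i$ by the edge $a_iq_i$. The same holds for $H_{e_i}$ and the subpath from $p_i$ to $b_i$. By~(\ref{eq:assumption}) we conclude
\begin{equation}\label{eq:straight}
\ell_i(a_i,q_i)-\dist(a_i,q_i)=o(1),\qquad\ell_i(p_i,b_i)-\dist(p_i,b_i)=o(1).
\end{equation}
By~(\ref{eq:straight}) and the triangle inequality, the vectors $p_i-a_i$, $q_i-p_i$, and $b_i-q_i$ have length $\Theta(N)$, and any two consecutive ones $u,v$ satisfy $|u|+|v|-|u+v|=o(1)$. If $\theta$ is the angle between $u$ and $v$, then
\[
|u|+|v|-|u+v|=\frac{2|u||v|(1-\cos\theta)}{|u|+|v|+|u+v|},
\]
and therefore $\theta=o(N^{-1/2})$. So each of the three vectors encloses an angle $o(N^{-1/2})$ with their sum $b_i-a_i$. As $\dist(a_1,a_2)$ and $\dist(b_1,b_2)$ are at most $s_1+s_2=O(1)$, the angle between $b_1-a_1$ and $b_2-a_2$ is $O(1/N)$.

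It follows that $p_1,p_2,q_1,q_2$ have distance $o(\sqrt N)$ from the line through $a_1$ and $b_1$. Let $\xi$ be the coordinate along this line, with $\xi(a_1)=0<\xi(b_1)$. For $i,j\in\{1,2\}$ we have $\xi(p_i)\le N/9+O(1)$ and $\xi(q_j)\ge2N/9-O(1)$. By Pythagoras' theorem $\dist(p_i,q_j)=\xi(q_j)-\xi(p_i)+o(1)$. Applying this to all four pairs gives
\begin{equation}\label{eq:diagonals}
\dist(p_1,q_2)+\dist(p_2,q_1)\le\ell_1(p_1,q_1)+\ell_2(p_2,q_2)+o(1).
\end{equation}

Finally let $\{i,j\}=\{1,2\}$. Delete $e_i$ and $f_j$ from the network, double the part of $P_i$ between $a$ and $e_i$ and the part of $P_j$ between $f_j$ and $b$, and add the edge $p_iq_j$. All degrees are even. Every node is still connected to $a$ or $b$, and these two are joined by $P_3$. So we get an Eulerian multigraph of length
\[
N+\ell_i(a,p_i)+\dist(p_i,q_j)+\ell_j(q_j,b)-2c_{e_i}-2c_{f_j}.
\]
By~(\ref{eq:diagonals}) the lengths for the two choices of $(i,j)$ add up to at most $2N+w_1+w_2-8+o(1)$. Hence $D\ge4-o(1)$, which contradicts~(\ref{eq:assumption}).
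\end{proof}

Together with Corollary~\ref{cor:allN} this gives:

\begin{corollary}
Let $d\ge2$ and let $N$ be sufficiently large. An instance that maximizes the integrality ratio among all Euclidean instances with $N$ vertices in $\R^d$ has no optimum LP solution that is a triangle solution with exactly two triangles. \qed
\end{corollary}

\section{From Metric Instances to Euclidean Instances}\label{sec:transfer}

Call $\OPT(I)-\frac43\LP(I)$ the \emph{excess} of an instance $I$. The $4/3$-Conjecture says that no metric instance has positive excess. By Lemma~\ref{lemma:ball} a finely subdivided rod costs every tour almost $4/3$ of its length, no matter what the rest of the instance looks like. So rods can connect distant points for the LP with an arbitrarily small loss in the excess.

\begin{lemma}\label{lemma:rod}
Let $S$ be a segment of positive length in $\R^d$, $d\ge2$, let $\eta>0$, and let $U_S$ be the open $\eta$-neighborhood of $S$. There are a finite set $V_S\subset U_S$ containing both ends of $S$ and a $2$-edge-connected graph $H_S$ on $V_S$ with the following property. Every tour of every instance in $\R^d$ that contains $V_S$ has length at least $\frac43c(H_S)-\eta$ inside $U_S$.
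\end{lemma}
\begin{proof}
In a plane through $S$ take a similar copy of the rod $R_n$ in which $y$ and $y'$ are the ends of $S$. Replace its discs by open balls with the same centers and radii. These balls are pairwise disjoint, and for large $n$ their closures lie in $U_S$. Subdivide all spokes of the rod with step $\sigma:=\eta/(34(2n+6))$, and let $H_S$ be the subdivided rod. Its length is three times the sum of the radii. The claim follows by applying Lemma~\ref{lemma:ball} to each of the $2n+6$ balls.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $G=(V,E)$ be a connected graph with positive edge lengths $c_e$ that has a straight-line drawing without crossings in $\R^d$, $d\ge2$. The drawing need not respect the lengths. Let $I$ be the instance given by the shortest path metric of $G$. For every $\varepsilon>0$ there is a Euclidean instance $I'$ in $\R^d$ with
\[
\OPT(I')-\tfrac43\LP(I')~\ge~\OPT(I)-\tfrac43\LP(I)-\varepsilon.
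\]
\end{theorem}
\begin{proof}
Write $\dist_G$ for the metric of $I$, and let $\mu>0$ be the smallest edge length. Split every edge of the drawing at its midpoint into two closed halves, one for each of its ends. Two halves that belong to different vertices are disjoint unless they come from the same edge. Scale the drawing up until any two disjoint halves have distance at least $\max_{u,v}\dist_G(u,v)$ and every edge $e$ is drawn longer than $c_e$.

From the middle of each edge $e$ remove an open piece of length $c_e$, the \emph{gap} of $e$. For a sufficiently small $\beta>0$ also remove the points of $e$ that have distance less than $\beta$ from one of its ends. What remains are $2|E|$ pairwise disjoint closed segments $S_{v,e}$, one for each vertex $v$ and each edge $e$ at $v$. By the choice of the scale we have
\begin{equation}\label{eq:separated}
\dist(S_{u,e},S_{v,f})\ge\dist_G(u,v)\qquad\text{for } u\ne v.
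\end{equation}
Choose $0<\eta<\mu/2$ so small that the $\eta$-neighborhoods of the segments are pairwise disjoint, and apply Lemma~\ref{lemma:rod} to each segment. The vertex set of $I'$ is the union of all sets $V_S$. Let $\Lambda:=\sum_Sc(H_S)$. For $v\in V$ let $V_v$ and $U_v$ be the unions of the sets $V_S$ and $U_S$, respectively, over all segments $S=S_{v,e}$.

We first bound $\LP(I')$. Route each edge of an optimum LP solution for $I$ along a shortest path in $G$. This gives a vector $x\ge0$ on $E$ of length $\LP(I)$ that has value at least $2$ on every cut of $G$. In $I'$ we assign
\begin{itemize}
\item the value $1$ to the edges of all graphs $H_S$,
\item for each $v\in V$, the value $2$ to the edges of a path through those ends of the segments $S_{v,e}$ that have distance $\beta$ from $v$,
\item for each $e\in E$, the value $x_e$ to the edge that joins the two ends of the gap of $e$.
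\end{itemize}
A cut that splits some set $V_v$ either splits a graph $H_S$ or contains an edge of the second kind. Every other cut corresponds to a cut of $G$. So all cuts have value at least $2$. There are fewer than $2|E|$ edges of the second kind, each of length at most $2\beta$. Lemma~\ref{lemma:parsimonious} yields
\begin{equation}\label{eq:lpnew}
\LP(I')\le\Lambda+\LP(I)+8\beta|E|.
\end{equation}

Now let $T$ be a tour of $I'$. By Lemma~\ref{lemma:rod} its length inside the union of the sets $U_v$ is at least $\frac43\Lambda-2\eta|E|$. By~(\ref{eq:separated}) we have
\[
\dist(U_u,U_v)\ge\dist_G(u,v)-2\eta\ge(1-2\eta/\mu)\dist_G(u,v)>0\qquad\text{for } u\ne v.
\]
Follow the curve $T$ and write down $v$ whenever it meets $U_v$, merging consecutive repetitions. This gives a finite cyclic sequence that contains every vertex of $G$. Its length with respect to $\dist_G$ is therefore at least $\OPT(I)$. Each step from $u$ to $v$ in this sequence corresponds to an arc of $T$ that leads from $U_u$ to $U_v$ outside all the sets $U_w$, and different steps correspond to different parts of $T$. Hence
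\begin{equation}\label{eq:optnew}
\OPT(I')\ge\tfrac43\Lambda-2\eta|E|+(1-2\eta/\mu)\OPT(I).
\end{equation}
When we combine~(\ref{eq:lpnew}) and~(\ref{eq:optnew}), the term $\Lambda$ cancels:
\[
\OPT(I')-\tfrac43\LP(I')\ge\OPT(I)-\tfrac43\LP(I)-\tfrac{32}3\beta|E|-2\eta\bigl(|E|+\OPT(I)/\mu\bigr).
\]
It remains to choose first $\beta$ and then $\eta$ sufficiently small.
\end{proof}

\begin{corollary}\label{cor:equivalence}\leavevmode
\begin{enumerate}
\item[(a)] The $4/3$-Conjecture holds for the \textsc{Metric TSP} if and only if it holds for the \textsc{Euclidean TSP} in $\R^3$.
\item[(b)] If the $4/3$-Conjecture holds for the \textsc{Euclidean TSP} in the plane, then it holds for the shortest path metrics of all connected planar graphs with non-negative edge lengths.
\end{enumerate}
\end{corollary}
\begin{proof}
Every metric is the shortest path metric of a complete graph. Placing the vertices on the curve $(t,t^2,t^3)$ gives a straight-line drawing of this graph in $\R^3$ without crossings. Every simple planar graph has such a drawing in $\R^2$~\cite{Far1948}. Suppose that an instance of one of these two kinds has positive excess. Since $\OPT$ and $\LP$ depend continuously on the edge lengths, we may assume that all lengths are positive. Theorem~\ref{thm:transfer} then gives a Euclidean instance with positive excess in $\R^3$ or $\R^2$, respectively. The other direction of (a) holds because Euclidean instances are metric.
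\end{proof}

The rods add length, so Theorem~\ref{thm:transfer} preserves a positive excess but not the integrality ratio itself. It shows that the suprema of the integrality ratio over all metric instances and over all Euclidean instances in $\R^3$ are either both equal to $4/3$ or both larger than $4/3$.

\end{document}
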